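\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\B{\mathbb{B}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}

\title{Phase separation and nodal solutions to the Yamabe equation on the sphere: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clapp, Salda\~na and Szulkin proved that the least energy symmetric solutions of a competitive Yamabe system on the sphere separate, as the competition grows, into the nodal pieces of a least energy sign-changing solution, whose nodal domains form an optimal partition. We give a short proof of their theorem. On the orbit space the system is a Newton equation with friction, and its energy balance survives in the limit. This one identity shows both that the limit profiles leave no gaps and that they meet with equal slopes. No auxiliary sign-changing problem, deformation argument or free boundary theory is needed.\medskip

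\noindent\textsc{Keywords:} Yamabe equation; competitive system; optimal partition; nodal solution; energy balance.\medskip

\noindent\textsc{MSC2020:} 58J05, 35J50, 35B06, 35B25, 35B33.
\end{abstract}

\section{Introduction and statement of results}

We are concerned with symmetric solutions of the Yamabe equation
\begin{equation}\label{eq:yamabe}
\mathscr{L}_gu:=-\Delta_gu+a_Nu=|u|^{p-2}u\qquad\text{on }\S^N,
\end{equation}
where $g$ is the round metric, $N\geq3$, $a_N:=\frac{N(N-2)}{4}$ and $p:=2^*=\frac{2N}{N-2}$. The energy of a solution is $\frac1N\int|u|^p$. Fix integers $M,m,n\geq2$ with $m+n=N+1$, and let $\Gamma:=O(m)\times O(n)$ act on $\S^N\subset\R^m\times\R^n$. ``Invariant'' will always mean $\Gamma$-invariant.

To an invariant open set $U\subset\S^N$ we attach the Dirichlet problem
\begin{equation}\label{eq:dirichlet}
\mathscr{L}_gu=|u|^{p-2}u\ \text{ in }U,\qquad u\in H^1_0(U)\ \text{ invariant},
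\end{equation}
and the infimum $c_U$ of the energies of its nontrivial solutions ($\inf\emptyset:=\infty$). Let $\mathscr{P}_M$ be the set of all families of $M$ nonempty, pairwise disjoint, invariant open subsets of $\S^N$. An \emph{optimal partition} is a minimizer for
\begin{equation}\label{eq:partition}
\inf_{\{U_1,\ldots,U_M\}\in\mathscr{P}_M}\ \sum_{i=1}^Mc_{U_i}.
\end{equation}
Such partitions arise from the competitive system
\begin{equation}\label{eq:system}
\mathscr{L}_gu_i=|u_i|^{p-2}u_i+\sum_{j\neq i}\lambda_{ij}\beta_{ij}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}-2}u_i\quad\text{on }\S^N,\quad i=1,\ldots,M,
\end{equation}
in which $\lambda_{ij}=\lambda_{ji}<0$, $\alpha_{ij}=\beta_{ji}>1$ and $\alpha_{ij}+\beta_{ij}=p$. A solution is \emph{fully nontrivial} if no component vanishes identically, and \emph{positive} if, in addition, all components are nonnegative. The meaning of \emph{least energy} is recalled in Section~\ref{sec:limit}.

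Our purpose is to give a short proof of the following theorem of Clapp, Salda\~na and Szulkin \cite[Theorem 1.1]{css}. Here $\B^d$ is the open unit ball of $\R^d$, and $\cong$ denotes a $\Gamma$-equivariant diffeomorphism.

\begin{theorem}\label{thm:main}
Suppose that $\lambda_{ij,k}=\lambda_{ji,k}<0$ and $\lambda_{ij,k}\to-\infty$ as $k\to\infty$, for all $i\neq j$. For each $k$, let $u_k=(u_{k,1},\ldots,u_{k,M})$ be a positive least energy fully nontrivial invariant solution of \eqref{eq:system} with $\lambda_{ij}=\lambda_{ij,k}$. Along a subsequence, the following statements hold.
\begin{itemize}
\item[$(a)$] Each $u_{k,i}$ converges strongly in $H^1(\S^N)$ to a function $u_{\infty,i}\geq0$ that is continuous on $\S^N$ and is a least energy solution of \eqref{eq:dirichlet} in $U_i:=\{u_{\infty,i}>0\}$.
\item[$(b)$] The family $\{U_1,\ldots,U_M\}$ belongs to $\mathscr{P}_M$ and is an optimal partition.
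\item[$(c)$] The sets $U_i$ are smooth and connected, and their union is dense in $\S^N$. They can be numbered so that
\begin{itemize}
\item[$\bullet$] $U_1\cong\S^{m-1}\times\B^n$, \ $U_M\cong\B^m\times\S^{n-1}$, and $U_i\cong\S^{m-1}\times\S^{n-1}\times(0,1)$ for $1<i<M$;
\item[$\bullet$] $\overline U_i\cap\overline U_{i+1}\cong\S^{m-1}\times\S^{n-1}$, while $\overline U_i\cap\overline U_j=\emptyset$ for $|i-j|\geq2$;
\item[$\bullet$] $u:=\sum_{i=1}^M(-1)^{i-1}u_{\infty,i}$ is an invariant sign-changing solution of \eqref{eq:yamabe} with exactly $M$ nodal domains, and no other such solution has smaller energy.
\end{itemize}
\end{itemize}
\end{theorem}

Since solutions $u_k$ as above exist \cite{cs}, one recovers the following consequence, also due to \cite{css}.

\begin{corollary}\label{cor:main}
Among the invariant solutions of \eqref{eq:yamabe} with exactly $M$ nodal domains there is one of least energy. The nodal domains of any such minimizer form an optimal partition.
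\end{corollary}

Invariant sign-changing solutions of \eqref{eq:yamabe} were first found by Ding \cite{d}. Fern\'andez and Petean \cite{fp} prescribed the number of their nodal domains by shooting. The link between competitive systems and optimal partitions goes back to Conti, Terracini and Verzini \cite{ctv}, and the case $M=2$ of Theorem~\ref{thm:main} to Clapp and Pistoia \cite{cp}. For other operators and manifolds, see \cite{cfs,chfs,fpt}. Radial analogues of the gluing in $(c)$ appear in the work of Bartsch and Willem \cite{bw}, which follows Nehari \cite{n}, and, for systems, in \cite{ww,tv}.

The main difficulty is to show that the limit profiles fit together. In \cite{css} this is deduced from a description of all optimal partitions, which we neither use nor reprove. There, gaps are excluded by the strict monotonicity of $c_U$, and the two exceptional orbits are handled by a capacity argument. The profiles are then glued by solving a least energy sign-changing problem on each union of two adjacent domains, using the theory of Castro, Cossio and Neuberger \cite{ccn}. For general symmetry groups, Clapp and Pistoia \cite{cp2} obtain the equality of slopes at the interfaces from the uniform H\"older bounds and the free boundary regularity theory of \cite{cpt}.

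We read this information directly from the system. On the orbit space, \eqref{eq:system} is a Newton equation with friction. The rate at which its mechanical energy changes does not involve the coupling, so the energy converges in $W^{1,1}_{\mathrm{loc}}$. Hence \emph{the speed of the limit curve is continuous} (Lemma~\ref{lem:speed}). Each profile arrives at zero with nonzero speed, so another one must leave from the same point with the same speed. This replaces both the monotonicity argument and the sign-changing problems. We never solve an auxiliary Dirichlet problem, and we do not leave the sphere.

The ideas behind this have precedents. That Pohozaev identities pass to segregated limits and encode a reflection law is a principle of Caffarelli and Lin \cite{cl} and Tavares and Terracini \cite{tt}. The Hamiltonian of a one-dimensional competitive system was used by Berestycki, Lin, Wei and Zhao \cite{blwz}. Proposition~\ref{prop:limit} and Lemma~\ref{lem:interval} are standard comparison arguments, as in \cite{css,cp2}, and are proved here in full. Our contribution is the observation that, after them, Theorem~\ref{thm:main} follows from the elementary identity \eqref{eq:balance} and uniqueness for an ODE.

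Section~\ref{sec:prelim} introduces the orbit variable, Section~\ref{sec:limit} deals with the limit profiles, and Section~\ref{sec:proof} glues them together.

\section{Preliminaries}\label{sec:prelim}

Let $H$ be the space of invariant functions in $H^1(\S^N)$, with the scalar product $\langle v,\varphi\rangle:=\int_{\S^N}(\nabla v\cdot\nabla\varphi+a_Nv\varphi)$ and the associated norm $\|\cdot\|$. We write $|\cdot|_p$ for the norm of $L^p(\S^N)$.

For $z=(z_1,z_2)\in\S^N$, define $\theta(z)\in[0,\frac\pi2]$ by $|z_1|=\cos\theta$ and $|z_2|=\sin\theta$, and set $I:=(0,\frac\pi2)$. The orbits of $\Gamma$ are the level sets of $\theta$, and they are connected because $m,n\geq2$. For $t\in I$ we have
\begin{equation}\label{eq:charts}
\begin{aligned}
\{\theta<t\}&\cong\S^{m-1}\times\B^n,& z&\mapsto(z_1/|z_1|,\ z_2/\sin t),\\
\{\theta>t\}&\cong\B^m\times\S^{n-1},& z&\mapsto(z_1/\cos t,\ z_2/|z_2|),\\
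\{\theta\in I\}&\cong\S^{m-1}\times\S^{n-1}\times I,\quad& z&\mapsto(z_1/|z_1|,\ z_2/|z_2|,\ \theta).
\end{aligned}
\end{equation}
In the last coordinates, $g=\cos^2\theta\,g_{\S^{m-1}}+\sin^2\theta\,g_{\S^{n-1}}+d\theta^2$. We regard invariant functions as functions of $\theta\in I$. With $h(t):=|\S^{m-1}||\S^{n-1}|\cos^{m-1}t\,\sin^{n-1}t$,
$$\|v\|^2=\int_I\big((v')^2+a_Nv^2\big)h,\qquad|v|_p^p=\int_I|v|^ph,\qquad\Delta_gv=\frac{(hv')'}{h}.$$
Thus, on $I$, equation \eqref{eq:yamabe} reads
\begin{equation}\label{eq:ode}
(hv')'=h\,\big(a_Nv-|v|^{p-2}v\big).
\end{equation}

\begin{lemma}\label{lem:H}
\begin{itemize}
\item[$(i)$] For each compact interval $K\subset I$, the restriction map $H\to H^1(K)\subset\cC^0(K)$ is continuous.
\item[$(ii)$] If $T\subset I$ is an open interval and $v\in H$ vanishes at those endpoints of $T$ that lie in $I$, then $v1_T\in H$.
\item[$(iii)$] The embedding $H\hookrightarrow L^p(\S^N)$ is compact.
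\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ holds because $\min_Kh>0$. In $(ii)$, the function $v1_T$ lies in $H^1_{\mathrm{loc}}(I)$, and near each of the orbits $\{\theta=0\}$ and $\{\theta=\frac\pi2\}$ it equals either $v$ or $0$.

Statement $(iii)$ goes back to \cite{d}. By \eqref{eq:charts}, the restrictions of $v\in H$ to $\{\theta<\frac\pi3\}$ and $\{\theta>\frac\pi6\}$ are $H^1$ functions on $\B^n$ and $\B^m$ respectively, with equivalent norms. As $m,n<N$, the exponent $p$ is subcritical on these balls, and the Rellich--Kondrachov theorem applies.
\end{proof}

We shall also use the classical fact that every weak solution $v\in H^1(\S^N)$ of \eqref{eq:yamabe} is of class $\cC^2$; see \cite[Appendix B]{s}.

\section{The limit profiles}\label{sec:limit}

For $x\in\R^M$, set
$$P_k(x):=\sum_{i<j}|\lambda_{ij,k}|\,|x_j|^{\alpha_{ij}}|x_i|^{\beta_{ij}}.$$
This function is nonnegative and of class $\cC^1$, with $x_i\partial_iP_k\geq0$ and $\sum_ix_i\partial_iP_k=pP_k$. The system solved by $u_k$ is $\mathscr{L}_gv_i=|v_i|^{p-2}v_i-\partial_iP_k(v)$, and its energy is
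$$\cJ_k(v):=\sum_{i=1}^M\Big(\frac12\|v_i\|^2-\frac1p|v_i|_p^p\Big)+\int_{\S^N}P_k(v).$$
Every fully nontrivial invariant solution lies in the set $\cN_k$ of all $v\in(H\smallsetminus\{0\})^M$ such that
\begin{equation}\label{eq:nehari}
\|v_i\|^2+\int_{\S^N}v_i\,\partial_iP_k(v)=|v_i|_p^p,\qquad i=1,\ldots,M.
\end{equation}
On this set, $\cJ_k(v)=\frac1N\sum_i\|v_i\|^2$. As in \cite{css}, \emph{least energy} means that $u_k$ minimizes $\cJ_k$ on $\cN_k$. By \cite[Theorem 1.2]{cs} and its proof, this infimum is attained at a positive solution, so it is also the least energy among fully nontrivial invariant solutions.

For $v\in H\smallsetminus\{0\}$, consider the scale invariant quotient
\begin{equation}\label{eq:Q}
Q(v):=\Big(\frac{\|v\|}{|v|_p}\Big)^N=\|v\|^2\Big(\frac{\|v\|^2}{|v|_p^p}\Big)^{\frac{N-2}{2}},
\end{equation}
and define
$$\cA:=\{v\in(H\smallsetminus\{0\})^M:v_iv_j=0\text{ a.e. for }i\neq j\},\qquad\ell:=\inf_{v\in\cA}\sum_{i=1}^MQ(v_i).$$
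Bump functions of $\theta$ show that $\cA\neq\emptyset$, so $\ell<\infty$. From now on we write $w$ for the limit called $u_\infty$ in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:limit}
Along a subsequence, $u_k\to w$ strongly in $H^M$ and $\int_{\S^N}P_k(u_k)\to0$. Moreover, $w\in\cA$, $w_i\geq0$, and
\begin{equation}\label{eq:min}
Q(w_i)=\|w_i\|^2=|w_i|_p^p\quad\text{for all }i,\qquad\sum_{i=1}^MQ(w_i)=\ell.
\end{equation}
\end{proposition}

\begin{proof}
Given $v\in\cA$, rescale each component so that $\|v_i\|^2=|v_i|_p^p$. Then $v\in\cN_k$ and $Q(v_i)=\|v_i\|^2$. Hence $\sum_i\|u_{k,i}\|^2\leq\ell$. By Lemma~\ref{lem:H}$(iii)$, along a subsequence, $u_{k,i}\to w_i\geq0$ weakly in $H$ and strongly in $L^p$.

From \eqref{eq:nehari} we get $\|u_{k,i}\|^2\leq|u_{k,i}|_p^p$. With Sobolev's inequality, this bounds $|u_{k,i}|_p$ away from $0$. So $w_i\neq0$ and $\|w_i\|^2\leq|w_i|_p^p$, that is, $Q(w_i)\leq\|w_i\|^2$. Adding the equations \eqref{eq:nehari} gives
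\begin{equation}\label{eq:coupling}
p\int_{\S^N}P_k(u_k)=\sum_{i=1}^M\big(|u_{k,i}|_p^p-\|u_{k,i}\|^2\big).
\end{equation}
The right-hand side is bounded and $|\lambda_{ij,k}|\to\infty$, so $\int w_j^{\alpha_{ij}}w_i^{\beta_{ij}}=0$ for $i\neq j$. Thus $w\in\cA$, and
$$\ell\leq\sum_iQ(w_i)\leq\sum_i\|w_i\|^2\leq\liminf_{k\to\infty}\sum_i\|u_{k,i}\|^2\leq\limsup_{k\to\infty}\sum_i\|u_{k,i}\|^2\leq\ell.$$
Equality holds throughout. This gives the strong convergence and, by \eqref{eq:Q}, also \eqref{eq:min}. The right-hand side of \eqref{eq:coupling} therefore tends to $0$.
\end{proof}

By Lemma~\ref{lem:H}$(i)$, $w$ is continuous on $I$. So the sets $I_i:=\{t\in I:w_i(t)>0\}$ are open, nonempty and pairwise disjoint.

\begin{lemma}\label{lem:interval}
Each $I_i$ is an interval, and
\begin{equation}\label{eq:EL}
\langle w_i,\varphi\rangle=\int_{\S^N}w_i^{p-1}\varphi\qquad\text{for all }\varphi\in H\text{ vanishing on }I\smallsetminus I_i.
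\end{equation}
\end{lemma}

\begin{proof}
If $v\in H\smallsetminus\{0\}$ vanishes on $I\smallsetminus I_i$, we may replace $w_i$ by $v$ without leaving $\cA$. Hence $Q(v)\geq Q(w_i)$. Taking $v=w_i+s\varphi$, differentiating at $s=0$ and using $\|w_i\|^2=|w_i|_p^p$, we obtain \eqref{eq:EL}.

Now let $T$ be a component of $I_i$ and take $v:=w_i1_T$, which is in $H$ by Lemma~\ref{lem:H}$(ii)$. Then \eqref{eq:EL} with $\varphi=v$ gives $\|v\|^2=|v|_p^p$, so
$$\|v\|^2=Q(v)\geq Q(w_i)=\|w_i\|^2=\|v\|^2+\|w_i-v\|^2.$$
Thus $w_i=v$ and $I_i=T$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:speed}
The function $|w'|^2=\sum_i(w_i')^2$ agrees a.e.\ with a continuous function $\kappa:I\to[0,\infty)$.
\end{lemma}

\begin{proof}
Set $F(x):=\sum_i\big(\frac1p|x_i|^p-\frac{a_N}{2}x_i^2\big)$. The curve $u_k:I\to\R^M$ is continuous and solves
$$u_k''+\frac{h'}{h}u_k'+\nabla F(u_k)-\nabla P_k(u_k)=0$$
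weakly, hence classically. Taking the scalar product with $u_k'$, we find that
\begin{equation}\label{eq:balance}
e_k:=\frac12|u_k'|^2+F(u_k)-P_k(u_k)\qquad\text{satisfies}\qquad e_k'=-\frac{h'}{h}|u_k'|^2.
\end{equation}
Let $K\subset I$ be a compact interval. By Proposition~\ref{prop:limit} and Lemma~\ref{lem:H}$(i)$, $u_k\to w$ in $H^1(K)$ and uniformly on $K$, and $P_k(u_k)\to0$ in $L^1(K)$. Therefore
$$e_k\to e:=\frac12|w'|^2+F(w)\qquad\text{and}\qquad e_k'\to-\frac{h'}{h}|w'|^2\qquad\text{in }L^1(K).$$
So $e\in W^{1,1}_{\mathrm{loc}}(I)$, and $e$ has a continuous representative. Since $F(w)$ is continuous, we may take $\kappa:=2(e-F(w))$.
\end{proof}

\section{The proof of the main result}\label{sec:proof}

Number the components of $w$ so that the intervals $I_1,\ldots,I_M$ are ordered from left to right, and set $u:=\sum_i(-1)^{i-1}w_i\in H$.

\begin{proposition}\label{prop:glue}
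There are points $0=t_0<t_1<\cdots<t_M=\frac\pi2$ such that $I_i=(t_{i-1},t_i)$. The function $u$ is a $\cC^2$ solution of \eqref{eq:yamabe} on $\S^N$, and its nodal domains are
\begin{equation}\label{eq:domains}
U_1=\{\theta<t_1\},\quad U_i=\{t_{i-1}<\theta<t_i\}\ \ (1<i<M),\quad U_M=\{\theta>t_{M-1}\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $b\in I$ be an endpoint of $I_i$. By \eqref{eq:EL}, $w_i$ solves \eqref{eq:ode} on $I_i$. The right-hand side of that equation is continuous up to $b$, so $w_i|_{I_i}$ is $\cC^2$ up to $b$. Since $w_i(b)=0$ and $w_i>0$ on $I_i$, uniqueness for the initial value problem shows that the one-sided derivative of $w_i$ at $b$ is not zero. As $\kappa=(w_i')^2$ on $I_i$, we get $\kappa(b)>0$.

On the other hand, $\kappa$ vanishes on any open interval that misses $I_1\cup\cdots\cup I_M$. By the continuity of $\kappa$, no such interval has $b$ as an endpoint. So $b$ is an endpoint of a second interval $I_j$. This proves the first assertion. Moreover, since $w\geq0$,
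$$w_i'(t_i^-)=-\sqrt{\kappa(t_i)}=-w_{i+1}'(t_i^+),\qquad i=1,\ldots,M-1.$$
Hence $u\in\cC^1(I)$. It solves \eqref{eq:ode} away from the points $t_i$, and therefore on all of $I$.

We claim that $\langle u,\varphi\rangle=\int_{\S^N}|u|^{p-2}u\varphi$ for all $\varphi\in\cC^\infty(\S^N)$. Averaging $\varphi$ over $\Gamma$ changes neither side, so we may assume that $\varphi$ is invariant. By a partition of unity, we may also assume that it is supported in $\{\theta\in I\}$, in $U_1$, or in $U_M$. The claim follows from \eqref{eq:ode} in the first case and from \eqref{eq:EL} in the other two. Thus $u$ is a weak solution of \eqref{eq:yamabe}, and $u\in\cC^2(\S^N)$.

The sets \eqref{eq:domains} are connected, and $u=0$ outside their union. On $U_i$, the function $(-1)^{i-1}u$ is a nontrivial nonnegative solution of \eqref{eq:yamabe}. By the strong maximum principle it is positive there, including on the orbits $\{\theta=0\}$ and $\{\theta=\frac\pi2\}$.
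\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition~\ref{prop:limit} gives the strong convergence. By Proposition~\ref{prop:glue}, $u_{\infty,i}=w_i=|u|1_{U_i}$ is continuous on $\S^N$, its positivity set is the set $U_i$ in \eqref{eq:domains}, and $u$ is a solution with exactly $M$ nodal domains. The geometric assertions in $(c)$ follow from \eqref{eq:domains} and \eqref{eq:charts}. Only the minimality statements remain.

Let $\{V_1,\ldots,V_M\}\in\mathscr{P}_M$, and let $v_i$ be any nontrivial solution of \eqref{eq:dirichlet} in $V_i$, extended by zero. Then $(v_1,\ldots,v_M)\in\cA$ and $|v_i|_p^p=\|v_i\|^2=Q(v_i)$. Hence
\begin{equation}\label{eq:lower}
\sum_{i=1}^Mc_{V_i}\geq\frac{\ell}{N}\qquad\text{for all }\{V_1,\ldots,V_M\}\in\mathscr{P}_M.
\end{equation}

Next, let $v$ be an invariant solution of \eqref{eq:yamabe} with nodal domains $D_1,\ldots,D_M$. Each $D_i$ is invariant, because the orbits are connected. The function $|v|1_{D_i}$ is Lipschitz and vanishes outside $D_i$, so it lies in $H^1_0(D_i)$ and solves \eqref{eq:dirichlet} in $D_i$. Thus $c_{D_i}\leq\frac1N\int_{D_i}|v|^p$, and \eqref{eq:lower} yields
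\begin{equation}\label{eq:chain}
\frac{\ell}{N}\leq\sum_{i=1}^Mc_{D_i}\leq\frac1N\sum_{i=1}^M\int_{D_i}|v|^p=\frac1N|v|_p^p.
\end{equation}
For $v=u$, the right-hand side equals $\ell/N$ by \eqref{eq:min}, so equality holds throughout. It follows that $c_{U_i}=\frac1N|w_i|_p^p$ for each $i$, which completes $(a)$, and that $\sum_ic_{U_i}=\ell/N$, which with \eqref{eq:lower} gives $(b)$. For a general $v$, \eqref{eq:chain} says that the energy of $v$ is at least that of $u$. This completes $(c)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The solutions $u_k$ exist by \cite[Theorem 1.2]{cs}, so Theorem~\ref{thm:main} provides a minimizer, whose energy is $\ell/N$. Any minimizer $v$ therefore gives equality in \eqref{eq:chain}, and its nodal domains are optimal by \eqref{eq:lower}.
\end{proof}

\end{document}
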